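\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Heat content, exit times and the harmonic radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that among all domains in $\R^d$ with a given harmonic radius at a point, the ball has the smallest heat content at every time. It also minimizes the expectation of every increasing convex function of the square root of the Brownian exit time from that point. No assumption is made on the topology or the regularity of the domain, and we determine the cases of equality.
\end{abstract}

\section{Introduction}

This paper is concerned with lower bounds for the time that Brownian motion spends in a domain of $\R^d$, $d\ge2$. For simply connected planar domains, sharp bounds in terms of the conformal radius can be read off from the Riemann map. Hersch \cite{He} found in 1969 a substitute for this map that works in every dimension, but it applies to quantities with a variational description, such as the first eigenvalue and the torsional rigidity. We will show that the comparison holds for the heat flow itself, at each fixed time.

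Let us start with the definitions. Let $\sigma(r)$ be the area of the sphere of radius $r$ in $\R^d$, and let $\Gamma$ be the fundamental solution of $-\Delta$:
$$
\Gamma(r)=\frac1{2\pi}\log\frac1r\quad(d=2),\qquad
\Gamma(r)=\frac{r^{2-d}}{(d-2)\sigma(1)}\quad(d\ge3),
$$
so that $\Gamma'=-1/\sigma$. By a \emph{domain} we will always mean a connected open set $\Omega$ that contains the origin and whose complement is not polar. Its Green function with pole at the origin has the form
$$G(x)=\Gamma(|x|)-H(x),$$
where $H$ is harmonic in $\Omega$. The \emph{harmonic radius} of $\Omega$ is the number $R\in(0,\infty)$ such that $\Gamma(R)=H(0)$. For a simply connected planar domain, it is the conformal radius. We write $B_r$ for the open ball of radius $r$ around the origin, and $B=B_R$. We say that $\Omega$ \emph{is essentially the ball} if $\Omega\subset B$ and $B\setminus\Omega$ is polar.

Let $X$ be Brownian motion with generator $\Delta$, let $\tau_\Omega$ be its exit time from $\Omega$, and let $p_t^\Omega$ be the Dirichlet heat kernel. The \emph{heat content} of $\Omega$ is
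$$
Q_\Omega(t)=\int_\Omega P_x(\tau_\Omega>t)\,dx=\int_\Omega\int_\Omega p^\Omega_t(x,y)\,dx\,dy .
$$
Our first result is the following:

\begin{theorem}\label{T1}
For every domain $\Omega\subset\R^d$ and every $t\ge0$,
$$Q_\Omega(t)\ge Q_B(t).$$
Equality holds for some $t$ if and only if $\Omega$ is essentially the ball.
\end{theorem}

There is a corresponding statement for the paths that start at the origin, and for those that also end there.

\begin{theorem}\label{T2}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$. For every domain $\Omega\subset\R^d$,
\begin{align}
E_0\,\Phi(\sqrt{\tau_\Omega})&\ge E_0\,\Phi(\sqrt{\tau_B}),\label{exit}\\
\int_0^\infty\Phi(\sqrt t)\,p^\Omega_t(0,0)\,dt&\ge\int_0^\infty\Phi(\sqrt t)\,p^B_t(0,0)\,dt.\label{loop}
\end{align}
In each case, if the right-hand side is positive and finite, then equality holds if and only if $\Omega$ is essentially the ball.
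\end{theorem}

The proof has two parts. First, we use the Green function to put a second clock on Brownian paths in $\Omega$. The total time shown by this clock has exactly the law that the true duration has in the ball. We then have to compare the two clocks. There is no pathwise inequality between them, but time reversal allows us to compute the mean occupation measure of the path given the reading of the second clock. This reduces the comparison to the isoperimetric inequality for the level sets of $G$.

\medbreak

Here are some consequences and limitations of these results:
\begin{itemize}
\item The ball minimizes $E_0(\tau_\Omega^p)$ for all $p\ge1/2$, as well as $E_0\exp(s\tau_\Omega)$ and $E_0(\tau_\Omega-s)_+$ for all $s>0$.
\item It minimizes $\int_\Omega E_x(\tau_\Omega^p)\,dx$ for all $p>0$. The case $p=1$ is the classical inequality for the torsional rigidity.
\item Symmetrization shows that the ball with the same \emph{volume} as $\Omega$ has at least as much heat content as $\Omega$ (see \cite{BS}). Thus $Q_\Omega$ lies at all times between the heat contents of two fixed balls.
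\item Convexity cannot be dropped in (\ref{exit}). A half-space whose boundary is at distance $1$ from the origin has $R=2$, so that $P_0(\tau_\Omega>t)<P_0(\tau_B>t)$ for small $t$. We do not know whether the ball minimizes $E_0(\tau_\Omega^p)$ among all domains when $0<p<1/2$.
\end{itemize}

We review earlier work in Section \ref{s2}. The three sections after it deal with smooth bounded domains: we describe the level sets of $G$, we study the second clock under three measures on paths, and we compare it with the true time. In Section \ref{s6} we remove the smoothness assumption and treat equality. The last section restates the results in terms of eigenvalues.

\section{Motivation and earlier work}\label{s2}

{\bf Conformal transplantation.}
P\'olya and Szeg\H o \cite{PS} showed that among simply connected planar domains with given conformal radius, the disc has the largest first Dirichlet eigenvalue and the smallest torsional rigidity. P\'olya and Schiffer \cite{PSch} and Laugesen and Morpurgo \cite{LM} extended this to sums of reciprocal eigenvalues and of convex functions of them.

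In that setting one can also transplant Brownian paths. Suppose that $f$ maps the unit disc conformally onto $\Omega$, with $f(0)=0$ and $f'(0)=1$. By L\'evy's theorem, $\tau_\Omega$ has the law of $\int_0^{\tau_B}|f'(X_u)|^2du$. The function
$$\zeta\mapsto\log\int_0^{\tau_B}|f'(\zeta X_u)|^2du$$
is subharmonic in the disc, and the law of $X$ is invariant under rotations. Hence $E_0(\tau_\Omega^p)\ge E_0(\tau_B^p)$ for all $p>0$. We refer to Davis \cite{Da} and McConnell \cite{Mc} for this circle of ideas, and to \cite{BBM} for the failure of stochastic domination. The same averaging can be applied to loops and excursions. We therefore claim no novelty for simply connected planar domains. Our contribution concerns multiply connected planar domains and all dimensions $d\ge3$, where there is no Riemann map and no group of rotations to average over.

\medbreak

{\bf Harmonic transplantation.}
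Hersch's method \cite{He} moves a radial function from $B$ to $\Omega$ by making it constant on the level sets of $G$. This preserves its Dirichlet integral and can only increase the volumes of its superlevel sets when it is decreasing. One gets the bounds on the first eigenvalue and the torsional rigidity in all dimensions. The comparison of volumes also gives the bound on $E_0\tau_\Omega=\int G$. See Bandle and Flucher \cite{BF} for a survey. This is the closest earlier work, and Section \ref{s3} is taken from it.

The heat content at a fixed time is not the extremum of a quadratic functional built from $\int|\nabla u|^2$, $\int u^2$ and $\int u$, so that transplanting a trial function does not estimate it. To our knowledge, it was not known whether the ball is extremal for it, or for the quantities in Theorem \ref{T2} with general $\Phi$.

\medbreak

{\bf Other ingredients.}
The radial coordinate that we build from $G$ is the one that Colding and Minicozzi use on manifolds with non-negative Ricci curvature, see for instance \cite{Co}. There its gradient has norm at most one, which is not so in our setting. It is known in chemical physics that projecting a reversible diffusion on a harmonic coordinate preserves fluxes and certain mean passage times \cite{BSz,LV}. Proposition \ref{P1} is a statement of this kind about whole distributions. Finally, the use of infinite measures on excursions and loops, and of the weight $1/T$ to forget the root of a path of duration $T$, follows Lawler and Werner \cite{LW1,LW2}.

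We will use freely the basic potential theory of Brownian motion and the Feynman--Kac formula, as found in \cite{CZ}.

\section{Smooth case: Level sets}\label{s3}

For any domain, define $b:\Omega\to[0,R)$ by $b(0)=0$ and
$$\Gamma(b(x))=\Gamma(R)+G(x).$$
When $\Omega=B$, this is just $b(x)=|x|$. In general, $\Gamma(b(x))-\Gamma(|x|)=H(0)-H(x)$. It follows from this relation and its derivative that
\begin{equation}\label{pole}
\Gamma(b(x))-\Gamma(|x|)\to0,\qquad \frac{b(x)}{|x|}\to1,\qquad \nabla b(x)-\frac x{|x|}\to0
\end{equation}
as $x\to0$. We put $|\nabla b|(0)=1$. Since $G$ is bounded outside each neighborhood of the origin, (\ref{pole}) shows that for small $r$, the set $\{b<r\}$ is a small star-shaped neighborhood of the origin with smooth boundary.

The fact that $\Gamma(b)$ is harmonic in $\Omega\setminus\{0\}$ means that $b\Delta b=(d-1)|\nabla b|^2$. Therefore, for any $C^2$ function $h$ on $(0,R)$,
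\begin{equation}\label{radial}
\Delta\big(h(b)\big)=|\nabla b|^2\Big(h''(b)+\frac{d-1}{b}\,h'(b)\Big)\quad\hbox{in }\Omega\setminus\{0\}.
\end{equation}

From now until the end of Section \ref{s5}, we assume that $\Omega$ is \emph{smooth}, that is, bounded with $C^\infty$ boundary. Then $b$ extends continuously by the value $R$ to $\partial\Omega$, and $|\nabla b|$ is bounded. For $0<r<R$, define $V(r)$, $\rho(r)$ and $\theta(r)$ by
$$V(r)=|\{b<r\}|=|B_{\rho(r)}|,\qquad\theta(r)=\frac{\sigma(\rho(r))}{\sigma(r)}.$$

\begin{lemma}\label{L1}
For every Borel function $K\ge0$,
\begin{align}
\int_\Omega K(b)\,|\nabla b|^2\,dx&=\int_BK(|x|)\,dx,\label{two}\\
\int_\Omega K(b)\,|\nabla b|\,dx&\ge\int_BK(|x|)\,\theta(|x|)\,dx.\label{one}
\end{align}
Moreover $\theta\ge1$. If $|\Omega|\le|B|$, then $H$ is constant.
\end{lemma}

\noindent{\bf Proof.}
By Sard's theorem, almost every $r\in(0,R)$ is a regular value of $b$. For such an $r$, the flux of $-\nabla G$ through $\{b=r\}$ is one. As $|\nabla G|=|\nabla b|/\sigma(b)$, this says that
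$$\int_{\{b=r\}}|\nabla b|=\sigma(r).$$
By the isoperimetric inequality, the area $S(r)$ of $\{b=r\}$ is at least $\sigma(\rho(r))$. The coarea formula now gives (\ref{two}) and (\ref{one}).

At a regular value we also have $V'(r)=\int_{\{b=r\}}|\nabla b|^{-1}$, so that $S(r)^2\le\sigma(r)V'(r)$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{ode}
-\frac d{dr}\Gamma(\rho(r))=\frac{V'(r)}{\sigma(\rho(r))^2}\ge\frac{V'(r)}{S(r)^2}\ge\frac1{\sigma(r)}=-\Gamma'(r).
\end{equation}
The function $-\Gamma(\rho(r))$ is non-decreasing, so its increments are at least the integrals of its derivative. Thus $\Gamma(r)-\Gamma(\rho(r))$ is non-decreasing. For $\varepsilon>0$ and small $r$, (\ref{pole}) gives
$$\{\Gamma(|x|)>\Gamma(r)+\varepsilon\}\subset\{b<r\}\subset\{\Gamma(|x|)>\Gamma(r)-\varepsilon\},$$
so that $\Gamma(r)-\Gamma(\rho(r))\to0$ as $r\to0$. We conclude that $\rho(r)\ge r$, that is, $\theta\ge1$.

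Suppose finally that $|\Omega|\le|B|$. The limit of $\Gamma(r)-\Gamma(\rho(r))$ at $R$ is then non-positive, so that $\rho(r)=r$ for all $r$. Both inequalities in (\ref{ode}) are therefore equalities at regular values. Take $r$ small. Then $\{b<r\}$ is a ball, and $|\nabla G|$ is constant on its boundary. But $|\nabla G|$ is the Poisson kernel of this ball seen from the origin, so the ball is centered at the origin. Thus $H$ is constant near the origin, and hence in $\Omega$.
\qed

\section{Smooth case: The second clock}\label{s4}

For a path $\gamma:[0,T]\to\overline\Omega$ and a Borel function $f\ge0$, we write $\gamma(f)=\int_0^Tf(\gamma_u)\,du$. The duration of the path is $T=\gamma(1)$, and the reading of the second clock is
$$A=\gamma(|\nabla b|^2).$$

\subsection{Three measures on paths}

We define measures $m^0$, $m^1$ and $m^2$ on paths in $\Omega$. The index is the number of endpoints that lie at the origin, and the other endpoints lie on $\partial\Omega$. The same measures for the ball will be called $m^j_B$.

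The measure $m^1$ is the law of Brownian motion started at the origin and stopped at $\tau_\Omega$. Let $P^t_{x,y}$ be the law of the Brownian bridge of duration $t$ from $x$ to $y$, conditioned to stay in $\Omega$, and put
$$m^2=\int_0^\infty p^\Omega_t(0,0)\,P^t_{0,0}\,dt .$$

To define the excursion measure $m^0$, consider the $\sigma$-finite measure $\mathbf P$ on paths $(X_u,u\in\R)$ under which $X_0$ is distributed according to Lebesgue measure, and the past and the future are independent Brownian motions started from $X_0$. Since the Gaussian kernel is symmetric, $\mathbf P$ is invariant under time shifts. When $X_0\in\Omega$, let $(-\tau',\tau)$ be the maximal interval around $0$ during which $X$ stays in $\Omega$. Put $T=\tau+\tau'$ and $\gamma_u=X_{u-\tau'}$ for $0\le u\le T$. For a measurable functional $W\ge0$, we set
$$m^0(W)=\mathbf P\big(1_{\{X_0\in\Omega\}}\,W(\gamma)/T\big).$$

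We will need the following formula, valid for all measurable $Z\ge0$:
\begin{equation}\label{root}
m^0\Big(\int_0^TZ(\gamma,u)\,du\Big)=\mathbf P\big(1_{\{X_0\in\Omega\}}\,Z(\gamma,\tau')\big).
\end{equation}
To check it, let $D_v$ be the event that $X$ stays in $\Omega$ between the times $0$ and $v$. The left-hand side is
$$\int_\R\mathbf P\big(1_{D_v}\,Z(\gamma,\tau'+v)/T\big)\,dv=\int_\R\mathbf P\big(1_{D_{-v}}\,Z(\gamma,\tau')/T\big)\,dv,$$
where we have moved the origin of time to $v$, which changes neither $\gamma$ nor $T$. Since $\int1_{D_{-v}}dv=T1_{\{X_0\in\Omega\}}$, we get (\ref{root}). The choice $Z(\gamma,u)=1_{\{T-u>t\}}$ gives
\begin{equation}\label{content}
Q_\Omega(t)=m^0\big((T-t)_+\big).
\end{equation}
So the heat content at a fixed time is the integral of a \emph{convex} function of the duration.

\subsection{Occupation measures}

For $|x|=r\in(0,R)$, define two finite measures on $(0,\infty)$ by
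$$\alpha_r(da)=P_x(\tau_B\in da),\qquad\beta_r(da)=p^B_a(0,x)\,da,$$
and consider their convolutions
$$\kappa^0_r=\alpha_r*\alpha_r,\qquad\kappa^1_r=\alpha_r*\beta_r,\qquad\kappa^2_r=\beta_r*\beta_r .$$
For a Borel function $F\ge0$, let $K^j_F(r)=\int F\,d\kappa^j_r$. These objects involve only the ball. The main result of this section is the following identity.

\begin{proposition}\label{P1}
For $j\in\{0,1,2\}$ and all Borel functions $F\ge0$ and $f\ge0$,
$$m^j\big(F(A)\,\gamma(f)\big)=\int_\Omega f(x)\,K^j_F(b(x))\,dx .$$
\end{proposition}

In other words, knowing $A$ tells us something about which level sets of $G$ the path has spent its time on, but nothing about where on them it was.

For $s\ge0$, let $\psi_s(r)$ and $\chi_s(r)$ be the Laplace transforms of $\alpha_r$ and $\beta_r$ at $s$. As functions of $r$, both solve
\begin{equation}\label{bessel}
h''+\frac{d-1}r\,h'=sh,
\end{equation}
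with boundary values $\psi_s(R)=1$ and $\chi_s(R)=0$. Put $q=s|\nabla b|^2$. This is a bounded function. The Green function of $-\Delta+q$ in $\Omega$ is
$$G^q(x,y)=\int_0^\infty p^\Omega_t(x,y)\,E^t_{x,y}\big(e^{-\gamma(q)}\big)\,dt,$$
and it is symmetric by time reversal.

\begin{lemma}\label{L2}
For almost every $x\in\Omega$,
$$E_x\exp\Big(-\int_0^{\tau_\Omega}q(X_u)\,du\Big)=\psi_s(b(x))\quad\hbox{and}\quad G^q(0,x)=\chi_s(b(x)).$$
\end{lemma}

\noindent{\bf Proof of the lemma.}
By (\ref{radial}) and (\ref{bessel}), the functions $\psi_s(b)$ and $g=\chi_s(b)$ solve $\Delta u=qu$ in $\Omega\setminus\{0\}$. Brownian motion started from $x\ne0$ does not hit the origin. Hence $\psi_s(b(X_t))\exp(-\int_0^tq(X_u)du)$, stopped at $\tau_\Omega$, is a bounded martingale. This gives the first formula.

For the second one, let $\mathcal G$ be the Green operator of $-\Delta$ in $\Omega$. We claim that
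\begin{equation}\label{res}
G=g+\mathcal G(qg).
\end{equation}
The difference $w=G-g-\mathcal G(qg)$ is harmonic in $\Omega\setminus\{0\}$ and tends to zero on $\partial\Omega$. It is therefore enough to see that $w(x)=o(\Gamma(|x|))$ as $x\to0$.

We have $0\le g\le\chi_0(b)=G$, so that $\mathcal G(qg)$ is at most a constant times $\mathcal GG$. Near the origin, this last function is $O(1)$ if $d\le3$, $O(\log(1/|x|))$ if $d=4$, and $O(|x|^{4-d})$ if $d\ge5$. In all cases it is $o(\Gamma(|x|))$. In the ball, the resolvent equation expresses $\chi_0-\chi_s$ as $s$ times the Green potential of $\chi_s$. The same estimate thus gives $\chi_0(r)-\chi_s(r)=o(\Gamma(r))$. By (\ref{pole}), $G-g=o(\Gamma(|x|))$, and (\ref{res}) follows.

Now let $f$ be bounded, and let $v(x)=\int G^q(x,y)f(y)\,dy$. By the Feynman--Kac formula, $v$ is bounded and $v=\mathcal G(f-qv)$ everywhere in $\Omega$. Using (\ref{res}) and the symmetry of $\mathcal G$, we get
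$$v(0)=\int\big(g+\mathcal G(qg)\big)(f-qv)=\int g\,(f-qv)+\int qg\,v=\int gf .$$
Hence $G^q(0,\cdot)=g$ almost everywhere.
\qed

\medbreak
\noindent{\bf Proof of the proposition.}
Let us first show that
\begin{equation}\label{laplace}
m^j\big(e^{-sA}\,\gamma(f)\big)=\int_\Omega f\;\chi_s(b)^j\,\psi_s(b)^{2-j}\,dx .
\end{equation}
In each case, we cut the path at the time $u$ that appears in $\gamma(f)=\int f(\gamma_u)du$. The weight $e^{-sA}=e^{-\gamma(q)}$ is the product of the weights of the two pieces.
\begin{itemize}
\item For $j=0$, we apply (\ref{root}) to $Z(\gamma,u)=e^{-sA}f(\gamma_u)$. Given $X_0=x$, the two pieces are independent Brownian motions from $x$ to $\partial\Omega$. By Lemma \ref{L2}, each contributes $\psi_s(b(x))$.
\item For $j=1$, the Markov property at time $u$ shows that the left-hand side is $\int G^q(0,x)f(x)\psi_s(b(x))\,dx$.
\item For $j=2$, the Markov property of bridges shows that the left-hand side is $\int G^q(0,x)f(x)G^q(x,0)\,dx$.
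\end{itemize}
Together with Lemma \ref{L2} and the symmetry of $G^q$, this proves (\ref{laplace}).

If $f$ is bounded and has compact support in $\Omega\setminus\{0\}$, the two sides of the proposition are the integrals of $F$ against two finite measures. These measures have the same Laplace transform by (\ref{laplace}), so they are equal. The paths spend zero time at the origin and on $\partial\Omega$, and the case of a general $f$ follows by monotone convergence.
\qed

\begin{corollary}\label{C1}
On $(0,\infty)$, the distribution of $A$ under $m^j$ is the distribution of $T$ under $m^j_B$.
\end{corollary}

\noindent{\bf Proof.}
Apply Proposition \ref{P1} with $f=|\nabla b|^2$, both in $\Omega$ and in $B$, where $A=T$. By (\ref{two}),
\begin{equation}\label{same}
m^j\big(F(A)A\big)=\int_BK^j_F(|x|)\,dx=m^j_B\big(F(T)T\big)
\end{equation}
for all Borel $F\ge0$.
\qed

\section{Smooth case: Comparison of the clocks}\label{s5}

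We can now prove the inequalities, with a remainder term that will take care of the cases of equality. For $\Phi$ as in Theorem \ref{T2}, let $\Phi'$ be its left derivative, and put
\begin{equation}\label{F}
F(a)=\Phi'(\sqrt a)/\sqrt a\quad(a>0),\qquad F(0)=0 .
\end{equation}
Note that $F$ is non-negative and lower semicontinuous.

\begin{proposition}\label{P2}
For every smooth domain and $j\in\{0,1,2\}$,
$$m^j\big(\Phi(\sqrt T)\big)\ge m^j_B\big(\Phi(\sqrt T)\big)+\int_BK^j_F(|x|)\,\big(\theta(|x|)-1\big)\,dx,$$
and the last integrand is non-negative.
\end{proposition}

\noindent{\bf Proof.}
The last assertion holds because $\theta\ge1$. Let us introduce the intermediate functional $I=\gamma(|\nabla b|)$. On the one hand, the Cauchy--Schwarz inequality along the path gives
\begin{equation}\label{cs}
I\le\sqrt{TA}.
\end{equation}
On the other hand, Proposition \ref{P1} with $f=|\nabla b|$, followed by (\ref{one}) and (\ref{same}), gives
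\begin{equation}\label{gain}
m^j\big(F(A)I\big)\ge m^j_B\big(F(T)T\big)+\int_BK^j_F\,(\theta-1)\,dx .
\end{equation}

Suppose first that $\Phi(y)=(y-c)_+$ with $c>0$, so that $F(a)=a^{-1/2}1_{\{a>c^2\}}$. By (\ref{cs}),
$$\Phi(\sqrt T)+c\,1_{\{A>c^2\}}\ge\sqrt T\,1_{\{A>c^2\}}\ge F(A)I .$$
We integrate this with respect to $m^j$, and use Corollary \ref{C1} and (\ref{gain}). We obtain
$$m^j\big(\Phi(\sqrt T)\big)+c\,m^j_B(T>c^2)\ge m^j_B\big(\sqrt T\,1_{\{T>c^2\}}\big)+\int_BK^j_F\,(\theta-1)\,dx .$$
The mass $m^j_B(T>c^2)$ is finite. Indeed, it is at most $|B|/c^2$ for $j=0$ by (\ref{content}), at most $1$ for $j=1$, and equal to $\int_{c^2}^\infty p^B_t(0,0)\,dt$ for $j=2$. We may therefore subtract $c$ times this mass from both sides, which proves the proposition for this $\Phi$. The case $c=0$ follows by monotone convergence.

A general $\Phi$ can be written as $\Phi(y)=\int_{[0,\infty)}(y-c)_+\,\nu(dc)$ for a positive measure $\nu$, and then $\Phi'(y)=\nu([0,y))$. All three terms of the inequality are linear in $\nu$ and have non-negative integrands. We conclude by Tonelli's theorem.
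\qed

\medbreak

For $j=1$, relations (\ref{cs}) and (\ref{gain}), which hold for any Borel $F\ge0$, have a simple meaning. The random variable $A$ has the law of $\tau_B$, and
$$E_0\big(\sqrt{\tau_\Omega}\ \big|\ A\big)\ge\sqrt A\quad\hbox{almost surely.}$$
This conditional expectation takes the place of the average over rotations in the planar argument of Section \ref{s2}.

\section{General domains}\label{s6}

We now let $\Omega$ be any domain, and we prove Theorems \ref{T1} and \ref{T2} together. Let $J(\Omega)$ be one of the three quantities
$$Q_\Omega(t),\qquad E_0\,\Phi(\sqrt{\tau_\Omega}),\qquad\int_0^\infty\Phi(\sqrt u)\,p_u^\Omega(0,0)\,du .$$
For a smooth domain, $J(\Omega)=m^j(\Phi(\sqrt T))$ with $j=0,1,2$ respectively. In the first case we use (\ref{content}) and the convex function $\Phi(y)=(y^2-t)_+$. We define $V$ and $\theta$ as in Section \ref{s3}, allowing the value $+\infty$.

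\subsection{The inequalities}

Choose smooth domains $\Omega_n$ that increase to $\Omega$, and give an index $n$ to the objects attached to them. The exit times and the heat kernels increase to those of $\Omega$, so that $J(\Omega_n)\to J(\Omega)$. The Green functions $G_n$ increase to $G$. By Harnack's theorem, $H_n\to H$ locally uniformly. Hence $R_n$ increases to $R$, and $b_n\to b$ pointwise. In particular $J(B_{R_n})\to J(B)$.

Fix $r\in(0,R)$. By Fatou's lemma, $\liminf V_n(r)\ge V(r)$. As $\theta_n\ge1$, this gives
$$\liminf_n\,(\theta_n(r)-1)\ge(\theta(r)-1)_+ .$$
The measures $\alpha_r$ and $\beta_r$ for the balls $B_{R_n}$ converge weakly to those for $B$, and so do their convolutions. Since $F$ is non-negative and lower semicontinuous, $\liminf K^j_{F,n}(r)\ge K^j_F(r)$. We apply Proposition \ref{P2} to $\Omega_n$ and use Fatou's lemma once more, to get
\begin{equation}\label{final}
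J(\Omega)\ge J(B)+\int_BK^j_F(|x|)\,\big(\theta(|x|)-1\big)_+\,dx .
\end{equation}
This proves the three inequalities.

\subsection{The cases of equality}

If $\Omega$ is essentially the ball, then Brownian motion does not distinguish it from $B$, and equality holds.

Suppose conversely that $J(\Omega)=J(B)\in(0,\infty)$. (For the heat content, $J(B)$ is always positive and finite.) Then $\Phi$ is not identically zero, so that $F>0$ on a half-line. Each measure $\kappa^j_r$ has unbounded support, and therefore $K^j_F>0$ on $(0,R)$. By (\ref{final}), $V(r)\le|B_r|$ for almost every $r$.

Choose such an $r$ small enough for $\Omega'=\{b<r\}$ to be a smooth domain. Its Green function is $G+\Gamma(R)-\Gamma(r)$, so that its harmonic radius is $r$. The last part of Lemma \ref{L1}, applied to $\Omega'$, shows that $H$ is constant in $\Omega'$, and hence in $\Omega$. In other words,
$$G(x)=\Gamma(|x|)-\Gamma(R)\quad\hbox{for all }x\in\Omega .$$
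Since $G>0$, we have $\Omega\subset B$, and $G$ is the restriction of the Green function $G_B$ of the ball. By the strong Markov property,
$$E_x\,G_B(X_{\tau_\Omega})=G_B(x)-G(x)=0\quad\hbox{for }x\in\Omega\setminus\{0\}.$$
So Brownian motion started from $x$ almost surely leaves $B$ without hitting $B\setminus\Omega$. This set is therefore polar, and the proof of Theorems \ref{T1} and \ref{T2} is complete.
\qed

\section{Relation to the Dirichlet spectrum}

Suppose that $\Omega$ has finite volume. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$, and let $(\varphi_k)$ be corresponding orthonormal eigenfunctions. Then
$$Q_\Omega(t)=\sum_ke^{-t\lambda_k}\Big(\int_\Omega\varphi_k\Big)^2,\qquad p^\Omega_t(0,0)=\sum_ke^{-t\lambda_k}\varphi_k(0)^2 .$$

\begin{corollary}
Among the domains of finite volume with given harmonic radius, the ball minimizes
$$\sum_kf(\lambda_k)\Big(\int_\Omega\varphi_k\Big)^2\qquad\hbox{and}\qquad\sum_k\frac{\varphi_k(0)^2}{\lambda_k^{\,s}}$$
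for every completely monotone function $f$, and for every $s\ge3/2$ with $s>d/2$.
\end{corollary}

\noindent{\bf Proof.}
By Bernstein's theorem, $f$ is a positive mixture of the functions $\lambda\mapsto e^{-t\lambda}$, $t\ge0$, so that the first claim follows from Theorem \ref{T1}. The second one is (\ref{loop}) with $\Phi(y)=y^{2s-2}$.
\qed

\medbreak

The choice $f(\lambda)=\exp(-t\lambda^\alpha)$, $0<\alpha<1$, shows that Theorem \ref{T1} also gives the comparison for the heat content of the fractional powers of the Dirichlet Laplacian. The classical inequalities of \cite{PS,He} appear as three features of the single inequality $Q_\Omega\ge Q_B$. Its value at $t=0$ is $|\Omega|\ge|B|$, its integral over $t$ is the bound on the torsional rigidity, and its rate of decay as $t\to\infty$ gives $\lambda_1(\Omega)\le\lambda_1(B)$.

\end{document}
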